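\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ideal}[1]{\langle#1\rangle}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

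\title[Torus stable Jacobian ideals]{Hypersurface singularities with\\ torus stable Jacobian ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a torus $T$ act diagonally on $\CC^n$ with a quotient of dimension at most one. We prove that a convergent power series has a $T$-stable extended Jacobian ideal, in suitable coordinates, exactly if it is right equivalent to a Thom--Sebastiani sum of $T$-semi-invariants. For every other nontrivial torus this statement is false. The case $\dim T=n$ is the theorem of Epure and Schulze on monomial Jacobian ideals.

It follows that a hypersurface singularity, isolated or not, is quasihomogeneous whenever its singular locus is. In this situation we also describe all reductive symmetry groups of the singular locus.
\end{abstract}

\maketitle

\section{Introduction}

Let $\O=\CC\{\bx\}$ be the ring of convergent power series in $\bx=x_1,\dots,x_n$, with maximal ideal $\mm$. To $f\in\O$ one attaches its \emph{Jacobian ideal} and its \emph{extended Jacobian ideal},
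\[
\J_f=\ideal{\partial_1f,\dots,\partial_nf},\qquad \tilde\J_f=\J_f+\ideal f.
\]
For $0\ne f\in\mm$, the second one defines the singular locus $\Sing X$ of the hypersurface germ $X=V(f)$, which we always take with this possibly non-reduced structure. Two series are \emph{right equivalent} if they differ by an automorphism of $\O$, and \emph{contact equivalent} if a unit factor is allowed in addition.

\begin{dfn}
A \emph{Thom--Sebastiani sum} is a sum $f_1+\dots+f_k$, $k\ge1$, of nonzero series $f_i\in\mm$ in pairwise disjoint sets of variables.
\end{dfn}

Hauser and Schicho asked which series have a monomial extended Jacobian ideal (see \cite[Prob.~2]{HS11}). The answer is the following (see \cite[Thm.~1.10]{ES22}).

\begin{thm}[Epure--Schulze]\label{ES}
For $0\ne f\in\mm$, the ideal $\tilde\J_f$ is monomial in suitable coordinates if and only if $f$ is right equivalent to a Thom--Sebastiani sum of monomials.
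\end{thm}

The monomial ideals are the ideals stable under $(\CC^*)^n$, and the monomials are the semi-invariants of this group. So Theorem~\ref{ES} makes sense for any subtorus $T\subseteq(\CC^*)^n$. Here a series is a \emph{semi-invariant} if $T$ acts on all its monomials by one character, called its \emph{weight}. The dimension of the quotient $\CC^n\git T$ is the rank of the monoid of $T$-invariant monomials. Our main result determines the tori for which the theorem remains true.

\begin{thm}\label{main}
Let $T\subseteq(\CC^*)^n$ be a subtorus.
\begin{enumerate}
\item[(a)] Suppose that $\dim\CC^n\git T\le1$, and let $0\ne f\in\mm$. Then $\tilde\J_f$ is $T$-stable in suitable coordinates if and only if $f$ is right equivalent to a Thom--Sebastiani sum of $T$-semi-invariants.
\item[(b)] Suppose that $\dim\CC^n\git T\ge2$ and $T\ne1$. Then there is a polynomial $0\ne f\in\mm$ such that $\tilde\J_f$ is $T$-stable, but $f$ is not even contact equivalent to a Thom--Sebastiani sum of $T$-semi-invariants.
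\end{enumerate}
\end{thm}

Part (a) covers tori of all dimensions from $1$ to $n$, and it assumes nothing on the singularity. In place of the matroid used in \cite{ES22}, its proof works with endomorphisms of the module of differentials of $\Sing X$. In \S\ref{split} we show that a splitting of this module leads to a product decomposition of $\Sing X$. In \S\ref{unsplit} we show that on a factor which does not split further, a single weight component of the equation already generates the Jacobian ideal. The right equivalence then comes from a Mather--Yau-type theorem. Part (b) is proved in \S\ref{counter}.

\smallskip

We turn to consequences. A polynomial is \emph{quasihomogeneous} if it is homogeneous for some positive weights on the variables. A space germ is quasihomogeneous if, in suitable coordinates, its ideal is generated by such polynomials for a common choice of weights.

\begin{cor}\label{qh}
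Let $0\ne f\in\mm^2$ and $X=V(f)$. Then $\Sing X$ is quasihomogeneous if and only if $f$ is right equivalent to a quasihomogeneous polynomial. Moreover, $\tilde\J_f$ is generated by homogeneous polynomials in suitable coordinates if and only if $f$ is right equivalent to a Thom--Sebastiani sum of homogeneous polynomials.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main}.(a) to a one-dimensional torus with positive weights, and to the torus of scalars. In both cases the quotient is a point and all semi-invariants are polynomials. Dividing the weights of the variables of each summand by the degree of that summand makes the whole sum quasihomogeneous.
\end{proof}

For isolated singularities the first statement is due to Xu and Yau (see \cite[Thm.~1.2]{XY96}). For arbitrary singularities, Epure and Schulze obtained the weaker conclusion $f\in\mm\J_f$ (see \cite[Thm.~4.6]{ES22}).

For tori of codimension one we get an explicit list. By Example~\ref{ex}, Theorem~\ref{main}.(a) does not extend to codimension two.

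\begin{cor}\label{one}
Let $0\ne f\in\mm$. Then $\tilde\J_f$ is stable under a subtorus of dimension $n-1$ in suitable coordinates if and only if $f$ is right equivalent to a Thom--Sebastiani sum of monomials and of at most one summand
\[
\bx^\alpha\, p(\bx^\mu,\bx^\nu),
\]
where $p$ is a binary form and $\bx^\mu,\bx^\nu$ are coprime non-constant monomials.
\end{cor}

\begin{proof}
For such a torus, two monomials have the same weight exactly if their exponents differ by an integer multiple of a fixed $\beta\in\ZZ^n\setminus\{0\}$. Thus Theorem~\ref{main}.(a) applies. If $\beta\ge0$ or $\beta\le0$, then every semi-invariant is a monomial times a unit, and we are in the monomial case. Otherwise write $\beta=\mu-\nu$ with nonzero $\mu,\nu\ge0$ of disjoint supports. The semi-invariants are then the polynomials displayed. One that is not a monomial involves all variables of $\bx^{\mu+\nu}$, so it occurs at most once. For the converse, use the identity component of the kernel of the character $\mu-\nu$.
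\end{proof}

Our last result, proved in \S\ref{red}, passes from tori to arbitrary reductive groups. These may be disconnected, and their action need not be linear or respect a given grading.

\begin{thm}\label{reductive}
Let $0\ne f\in\mm^3$ define a hypersurface singularity $X$ with quasihomogeneous $\Sing X$, and let $G$ be a reductive algebraic subgroup of $\Aut_\CC\O_{\Sing X}$. Then there are a linear action of $G$ on $\CC^n$ and a Thom--Sebastiani sum $f'=f_1+\dots+f_k$ of quasihomogeneous polynomials such that
\begin{enumerate}
\item[(a)] $f$ is right equivalent to $f'$,
\item[(b)] $G$ permutes the lines $\CC f_1,\dots,\CC f_k$, and
\item[(c)] $\Sing X$ is $G$-equivariantly isomorphic to $V(\J_{f'})$.
\end{enumerate}
In particular, $f'$ is $G$-invariant if $G$ is connected and semisimple.
\end{thm}

For homogeneous forms and linear actions, the last assertion goes back to Kempf \cite{Kem93}. The matrices that compare two gradients in \S\ref{unsplit} are a local analogue of Harrison's center of a form \cite{Har75}. For forms, this center governs both Thom--Sebastiani decompositions and the forms with a given Jacobian ideal (see \cite{HLYZ20,Wan15}), and Hu \cite{Hu26} has recently studied it in connection with invariant Jacobians. Tori acting on $X$ itself are treated by Schulze \cite{Sch06}, whose use of the Poincar\'e--Dulac decomposition is echoed in Lemma~\ref{enlarge}. Rodrigues \cite{Rod22} characterizes extended Jacobian ideals by means of antiderivatives, a notion that we also use.

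\section{Semi-invariants and antiderivatives}\label{semi}

In this section we fix notation and collect what is needed on Euler homogeneity.

Let $T\subseteq(\CC^*)^n$ be a subtorus. We write its characters additively and view its Lie algebra $\ft$ as a space of diagonal linear vector fields. Each $g\in\O$ is the $\mm$-adic sum of its \emph{components} $g_\chi\in\O_\chi$, where $\O_\chi$ is the space of semi-invariants of weight $\chi$. Ideals are $\mm$-adically closed. So a $T$-stable ideal contains the components of its elements and is generated by semi-invariants. The same holds for $T$-stable submodules of a finite free module with a semi-invariant basis.

Coordinates are called \emph{adapted} if they are semi-invariants. Up to order, their weights are those of $\bx$.

\begin{dfn}
We call $T$ \emph{small} if $\dim\CC^n\git T\le1$. We call $T$ \emph{maximal} for a $T$-stable ideal $I$ if there are no adapted coordinates in which $I$ is stable under a strictly larger diagonal torus.
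\end{dfn}

Smallness persists when $T$ is enlarged or restricted to a subset of the variables. For dimension reasons, $T$ can always be enlarged to a torus that is maximal for $I$.

Let $T$ be small. In any adapted coordinates, the invariant monomials are the powers of one non-constant monomial $t$, unless $1$ is the only one. In that case we put $t=0$. Thus
\[
\O^T=\CC\{t\}.
\]
The monomials of weight $\chi$ not divisible by $t$ are pairwise incomparable, and hence finite in number. They form a basis of the $\O^T$-module $\O_\chi$. If a set of variables carries no non-constant invariant monomial, then by Gordan's theorem some integral element of $\ft$ has positive eigenvalues on all of them.

The space of \emph{antiderivatives} of an ideal $I$ is
\[
\textstyle\int I=\{g\in\mm\mid\J_g\subseteq I\}.
\]
If $I$ is $T$-stable, then $\int I$ contains the components of its elements.

\begin{lem}\label{euler}
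Let $T$ be small. Every semi-invariant $g\in\mm$ lies in $\mm\J_g$, and $\int I\subseteq\mm I$ for every $T$-stable ideal $I$. In particular, if $f\in\mm$ and $\tilde\J_f$ is $T$-stable, then $f\in\mm\J_f$ and $\tilde\J_f=\J_f$.
\end{lem}

\begin{proof}
If $g$ has nonzero weight, then $g=\delta(g)$ for some $\delta\in\ft$. If $g\ne0$ is invariant, it is a series in $t$ without constant term, and $x_i\partial_ig$ is a unit multiple of $g$ for any $x_i$ dividing $t$. This proves the first claim. The second follows by passing to components, since $\mm I$ is closed. For $I=\tilde\J_f$ it gives $f\in\mm\J_f+\mm f$, whence the last claim.
\end{proof}

We shall use the following form of the Mather--Yau theorem (see \cite[Thm.~3.4]{ES22}).

\begin{thm}\label{MY}
If $f\in\mm\J_f$, $f'\in\mm\J_{f'}$ and $\J_f=\J_{f'}$, then $f$ and $f'$ are right equivalent.
\end{thm}

The factors of a Jacobian ideal are again Jacobian ideals.

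\begin{lem}\label{factor}
Let $T$ be small, and let $(\by,\bz)$ be adapted coordinates. Let $I_1\subseteq\CC\{\by\}$ and $I_2\subseteq\CC\{\bz\}$ be $T$-stable ideals contained in $\mm^2$. If $f\in\mm$ satisfies $\J_f=I_1\O+I_2\O$, then $I_1$ is the Jacobian ideal of $f(\by,0)$.
\end{lem}

\begin{proof}
The ideal $I_1$ is generated by the partial derivatives of $f(\by,0)$ and the series $h_j=(\partial_{z_j}f)(\by,0)$. Since $I_2\subseteq\mm^2$, we have $\partial_{z_j}(\J_f)\subseteq I_1\O+\ideal\bz$. Therefore
\[
\partial_{y_i}h_j=(\partial_{z_j}\partial_{y_i}f)(\by,0)\in I_1.
\]
By Lemma~\ref{euler}, $h_j\in\ideal\by I_1$. Nakayama's Lemma finishes the proof.
\end{proof}

\section{Differentials and product decompositions}\label{split}

The results of this section hold for arbitrary ideals, Jacobian or not. Put $\Omega=\bigoplus_i\O\,dx_i$. For an ideal $I\subseteq\mm$, let
\[
N_I=dI+I\Omega,\qquad E_I=\{B\in\End_\O\Omega\mid B(N_I)\subseteq N_I\}.
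\]
Then $N_I$ is a submodule of $\Omega$, and $\Omega/N_I$ is the module of differentials of $\O/I$. We regard vector fields also as $\O$-linear forms on $\Omega$. A vector field preserves $I$ exactly if it maps $N_I$ into $I$. Each $B\in E_I$ induces an endomorphism $B(0)$ of $\Omega/\mm\Omega=\mm/\mm^2$.

\begin{dfn}
The ideal $I$ is \emph{unsplit} if $B(0)$ has only one eigenvalue for every $B\in E_I$.
\end{dfn}

The first lemma adapts the fact that a graded module which is indecomposable as such stays indecomposable without its grading (compare \cite{GG82}).

\begin{lem}\label{idem}
Let $T$ be small and $I$ be $T$-stable. If $I$ is not unsplit, then $E_I$ contains a $T$-invariant idempotent $e\ne0,1$.
\end{lem}

\begin{proof}
Suppose that $B\in E_I$ is invariant and that $B(0)$ has two distinct eigenvalues. The characteristic polynomial of $B$ has coefficients in $\O^T$. By Hensel's Lemma it splits into two comaximal factors of positive degree. This yields the required idempotent in $\O^T[B]$.

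Suppose now that there is no such $B$. The algebra $\bar E=\{B(0)\mid B\in E_I\}$ is graded by the characters of $T$. Its elements of degree $0$ have only one eigenvalue, and its homogeneous elements of nonzero degree are nilpotent. So a homogeneous element is nilpotent as soon as it is singular or has trace zero. Let $\mathfrak r\subseteq\bar E$ be the graded subspace of elements of trace zero. If $b\in\mathfrak r$ and $c\in\bar E$ are homogeneous, then $bc$ is singular and homogeneous, and hence lies in $\mathfrak r$. Thus $\mathfrak r\bar E\subseteq\mathfrak r$. All positive powers of any $b\in\mathfrak r$ then have trace zero, so $b$ is nilpotent. As $\bar E=\CC\oplus\mathfrak r$, the ideal $I$ is unsplit.
\end{proof}

\begin{lem}\label{enlarge}
Let $T$ be small and maximal for $I$. Let $\xi$ be a $T$-invariant vector field that preserves $I$, vanishes at the origin and has linear part $\xi_0=\sum_ia_ix_i\partial_i$ with $a\in\ZZ^n$. If $\xi(t)=0$, or if all $a_i$ are positive, then $\xi_0\in\ft$.
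\end{lem}

\begin{proof}
Decompose each $\O/\mm^r$ into generalized eigenspaces of $\xi$. Let $x_i'$ be the formal series obtained as the limit of the projections of $x_i$ to the eigenvalue $a_i$. It has the same linear part and the same weight as $x_i$. Modulo each $\mm^r$, a monomial $(\bx')^\alpha$ belongs to the eigenvalue $\ideal{a,\alpha}$, and $I$ is stable under the projections. So the completion of $I$ is homogeneous for the weights $a$ on $\bx'$. If the $x_i'$ converge, then $I$ is stable under the torus generated by $T$ and $a$ in the coordinates $\bx'$, and maximality gives the claim.

Assume that $\xi(t)=0$, and let $\chi$ be the weight of $x_i$. Then $\xi$ is an $\O^T$-linear endomorphism of the finite free module $\O_\chi$. Hensel's Lemma gives a decomposition $\O_\chi=\bigoplus_cM_c$ into $\xi$-stable submodules such that $\xi-c$ is nilpotent on $M_c/tM_c$. It is then nilpotent on the image of $M_c$ in each $\O/\mm^r$. Hence $x_i'$ is the $M_{a_i}$-component of $x_i$, which converges.

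Assume that all $a_i$ are positive. By the Poincar\'e--Dulac theorem (see \cite[\S24]{Arn88}), there are convergent coordinates in which $\xi$ is homogeneous of degree $0$ for the weights $a$. In these coordinates the formal generalized eigenspaces of $\xi$ consist of weighted homogeneous polynomials. So the $x_i'$ converge.
\end{proof}

We come to the key step.

\begin{prp}\label{product}
Let $T$ be small and maximal for $I\subseteq\mm^2$. Then there are adapted coordinates, divided into blocks $\bx^{(1)},\dots,\bx^{(s)}$, such that
\[
T=T_1\times\dots\times T_s,\qquad I=I_1\O+\dots+I_s\O,
\]
where $T_i$ acts on the $i$th block only, and $I_i\subseteq\CC\{\bx^{(i)}\}$ is $T$-stable and unsplit.
\end{prp}

\begin{proof}
We may assume that $I$ is not unsplit. It suffices to find such a decomposition into two nonempty blocks, without asking that $I_1$ and $I_2$ be unsplit. Indeed, $T_i$ is then small and maximal for $I_i$, and induction on $n$ applies.

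Take $e$ from Lemma~\ref{idem}. Choose linear adapted coordinates $(\by,\bz)$ such that the $dy_i$ span the image of $e(0)$ and the $dz_j$ span its kernel. The forms $e(dy_i)$ and $(1-e)(dz_j)$ are a basis of $\Omega$. Let $\xi_i,\theta_j$ be the dual basis. These vector fields are semi-invariant, with weights opposite to those of $y_i,z_j$, and they agree with $\partial_{y_i},\partial_{z_j}$ at the origin. For $\delta\in\ft$ put
\[
\delta'=\delta\circ e\in\sum_i\mm\,\xi_i,\qquad
\delta''=\delta\circ(1-e)\in\sum_j\mm\,\theta_j.
\]
Both fields are invariant. They preserve $I$ because $e$ preserves $N_I$. Their linear parts are the $\by$-part and the $\bz$-part of $\delta$, respectively.

\smallskip\noindent\emph{Step 1: The torus splits.}
Suppose that $t$ involves variables from both blocks. Then there are integral $\delta,\varepsilon\in\ft$ that are positive on $\by$ and on $\bz$, respectively. Lemma~\ref{enlarge}, applied to $\delta'+\varepsilon''$, produces an element of $\ft$ that is positive on all variables. This contradicts the invariance of $t$.

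By symmetry we may therefore assume that $t\in\CC\{\by\}$. The series $z_j\theta_j(t)$ is invariant and divisible by $z_j$, so it vanishes. Hence $\delta''(t)=0$ for all $\delta\in\ft$. By Lemma~\ref{enlarge}, $\ft$ contains the $\bz$-part of each of its integral elements. It follows that $T=T_1\times T_2$, with Lie algebras $\ft_1,\ft_2$ and rings of invariants
\[
\O^{T_2}=\CC\{\by\},\qquad R:=\O^{T_1}=\CC\{t,\bz\}.
\]

\smallskip\noindent\emph{Step 2: The generators split.}
Consider the $T$-stable ideals
\[
K'=\{g\in I\mid\theta_j(g)\in I\text{ for all }j\},\qquad
K''=\{g\in I\mid\xi_i(g)\in I\text{ for all }i\}.
\]
For $g\in I$ we have $e(dg)\in N_I$, so $e(dg)\equiv dg'$ modulo $I\Omega$ for some $g'\in I$. Then $g'\in K'$ and $g-g'\in K''$. Thus $I=K'+K''$.

Let $g\in K''\setminus\mm I$ be a semi-invariant, and let $\delta\in\ft_1$, say with $\delta(g)=cg$. Since $\delta'(g)\in\mm I$, we have $\delta''(g)\equiv cg$ modulo $\mm I$. The field $\delta''$ has coefficients in $\mm^2$, so it acts nilpotently on $I/\mm I$ by the Artin--Rees Lemma. Hence $c=0$, and $g\in R$. In the same way, every semi-invariant in $K'\setminus\mm I$ lies in $\CC\{\by\}$. By Nakayama's Lemma,
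\begin{equation}\label{twist}
I=I_1\O+K\O,\qquad I_1:=I\cap\CC\{\by\},\quad K:=K''\cap R.
\end{equation}
If $t=0$, we are done with $I_2=K$.

\smallskip\noindent\emph{Step 3: Eliminating $t$ from $K$.}
Let $t\ne0$, and write $I_1\cap\CC\{t\}=\ideal{t^k}$. If this ideal is zero, read $t^k$ and $t^{k-1}$ as $0$ below. Fix a variable $y_i$ dividing $t$. The invariant field $y_i\xi_i$ maps $R$ into $R\cap y_i\O=tR$. Comparing lowest order terms shows that it maps $t$ to $tu$ with a unit $u\in\CC\{t\}$. So
\[
D=(tu)^{-1}y_i\xi_i
\]
is a $T$-invariant derivation of $R$ with $D(t)=1$. There are unique $z_j'\in R$ with $D(z_j')=0$ and $z_j'\equiv z_j$ modulo $t$. By uniqueness they are semi-invariants. After replacing $\bz$ by $\bz'$, we have $D=\partial/\partial t$ on $R$.

Multiplying \eqref{twist} by $y_i$ and taking $T_1$-invariant components gives $y_iI\cap R\subseteq t^kR+tK$. Since $\xi_i(K)\subseteq I$, this yields
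\[
D(K)\subseteq t^{k-1}R+K.
\]
Let $\mathbf g$ be a column of generators of the ideal $K$ of $R$. Then $D\mathbf g\equiv C\mathbf g$ modulo $t^{k-1}$ for a matrix $C$ over $R$. Let $P$ be the invertible matrix over $R$ solving $DP=-PC$ and $P|_{t=0}=1$. Then $D(P\mathbf g)\equiv0$ modulo $t^{k-1}$, so that
\[
P\mathbf g\equiv\mathbf g|_{t=0}\mod t^k.
\]
Hence $K+t^kR=I_2R+t^kR$ for the $T$-stable ideal $I_2=K|_{t=0}$ of $\CC\{\bz\}$. As $t^k\in I_1$, equation \eqref{twist} becomes $I=I_1\O+I_2\O$.
\end{proof}

\section{Unsplit Jacobian ideals}\label{unsplit}

We now return to Jacobian ideals and prove the positive half of the main theorem. The symmetry of the Hessian enters through the following lemma.

\begin{lem}\label{hyper}
Let $0\ne f\in\mm^2$, and suppose that $I=\J_f$ is unsplit. Then
\[
H=\{g\in\textstyle\int I\mid\J_g\ne I\}
\]
is a linear hyperplane in $\int I$. It contains $\mm^r\cap\int I$ for large $r$.
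\end{lem}

\begin{proof}
For $g\in\int I$, write $\partial_ig=\sum_kB_{ik}\partial_kf$, that is, $dg=B(df)$ with $B\in\End_\O\Omega$. Differentiating by $x_j$ and exchanging the order of derivatives gives
\[
B(d\,\partial_jf)\equiv d\,\partial_jg\mod I\Omega.
\]
The right-hand side lies in $dI$, and $N_I$ is generated by $I\Omega$ and the $d\,\partial_jf$. Hence $B\in E_I$, and $B(0)$ has a single eigenvalue $\lambda=\tr B(0)/n$.

If $\lambda\ne0$, then $B$ is invertible and $\J_g=I$. Conversely, let $\J_g=I$. Exchanging $f$ and $g$, we find $B'\in E_I$ with $df=B'(dg)$. Then $1-B'B$ annihilates $df\ne0$, so $1$ is an eigenvalue of $B'(0)B(0)$. It is the only one, and therefore $\lambda\ne0$.

Thus $g\in H$ if and only if $\tr B(0)=0$, whichever $B$ is chosen. So $H$ is a linear subspace. It contains $g-\lambda f$ and does not contain $f$, so it is a hyperplane. The last claim holds as soon as $I\not\subseteq\mm^{r-1}$.
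\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.(a)]
If $f'$ is a Thom--Sebastiani sum of semi-invariants $f_i$, then $\tilde\J_{f'}=\sum_i\J_{f_i}$ by Lemma~\ref{euler}. This ideal is $T$-stable, which proves one implication.

Now let $\tilde\J_f$ be $T$-stable. If $f\notin\mm^2$, then $f$ is right equivalent to $x_1$. So let $f\in\mm^2$. By Lemma~\ref{euler}, $f\in\mm\J_f$ and $\tilde\J_f=\J_f$. Choose semi-invariants $v_1,\dots,v_q\in\J_f$ inducing a basis of $(\J_f+\mm^2)/\mm^2$, and complete them to adapted coordinates $(\mathbf v,\bx')$. Then
\[
\J_f=\ideal{\mathbf v}+I\O
\]
for a $T$-stable ideal $I\subseteq\ideal{\bx'}^2$ of $\CC\{\bx'\}$. The Hessian of $f$ has rank $q$ at the origin. By the Splitting Lemma (see \cite[Thm.~I.2.47]{GLS07}), $f$ is right equivalent to $\sum_jv_j^2+g(\bx')$ with $g\in\ideal{\bx'}^3$. The resulting isomorphism $\CC\{\bx'\}/\J_g\cong\CC\{\bx'\}/I$ lifts to an automorphism of $\CC\{\bx'\}$. So $I$ is itself a Jacobian ideal.

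Enlarge the torus acting on $\bx'$ to one that is maximal for $I$, and apply Proposition~\ref{product}. By Lemma~\ref{factor}, each nonzero $I_i$ is the Jacobian ideal of some series $g_i$ in the $i$th block. All components of $g_i$ lie in $\int I_i$, and all but finitely many of them add up to an element of arbitrarily high order. By Lemma~\ref{hyper}, some component $f_i$ of $g_i$ satisfies $\J_{f_i}=I_i$. Then
\[
f'=\sum_{j=1}^qv_j^2+\sum_{I_i\ne0}f_i
\]
is a Thom--Sebastiani sum of $T$-semi-invariants in adapted coordinates, and $\J_{f'}=\J_f$. By Lemma~\ref{euler} and Theorem~\ref{MY}, $f$ is right equivalent to $f'$. Finally, the adapted coordinates can be renamed as the $x_i$ without changing weights.
\end{proof}

\section{Reductive symmetries}\label{red}

Following Hauser and M\"uller, an \emph{algebraic subgroup} of $\Aut_\CC(\O/I)$ is a subgroup with an algebraic group structure that acts rationally on all higher cotangent spaces. We need two facts, for $I\subseteq\mm^2$ (see \cite{Mul86,HM89}). A reductive algebraic subgroup becomes a subgroup of $\GL_n(\CC)$ stabilizing $I$ after a change of coordinates. If $I$ is generated by polynomials, then there is a reductive algebraic subgroup that contains a conjugate of every other one.

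\begin{proof}[Proof of Theorem~\ref{reductive}]
Put $I=\tilde\J_f\subseteq\mm^2$. By the facts just quoted, we may assume that $G\subseteq\GL_n(\CC)$ stabilizes $I$ and contains a conjugate of every reductive subgroup of $\Aut_\CC(\O/I)$. In particular, $G$ has a one-parameter subgroup with positive weights. Let $T$ be a maximal torus of $G$ containing it, which we take to be diagonal. Then $T$ is maximal for $I$ and $\O^T=\CC$. Hence $I=\J_f$ and $f\in\mm\J_f$.

Summing the conjugates of this one-parameter subgroup under the normalizer $N_G(T)$ gives another one, $\varepsilon$, again with positive weights. It is fixed by the Weyl group and hence central in $G^\circ$. Since $G=G^\circ N_G(T)$, it is central in $G$.

Apply Proposition~\ref{product}. The power series ring of the $i$th block is the ring of invariants of $\prod_{j\ne i}T_j$. So we may take the blocks to consist of the original linear coordinates. Number them such that $I_1,\dots,I_k$ are the nonzero factors. Let $U_i$ be the linear span of the $i$th block, and put $U=U_1\oplus\dots\oplus U_k$. We claim that $G$ permutes $U_1,\dots,U_k$.

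Let $i\le k$, and let $\xi$ be a vector field in the $i$th block that preserves $I_i$. Then $\xi(0)=0$. Otherwise choose $u\in U_i$ with $\xi(u)(0)=1$. The map $\omega\mapsto\xi(\omega)\,du$ lies in $E_{I_i}$ and induces a projection of rank one at the origin. As $I_i$ is unsplit, the block has only one variable. Then $I_i$ is a proper ideal closed under differentiation, so $I_i=0$, a contradiction.

Setting all variables outside the $i$th block to zero maps $I$ onto $I_i$. Because $I\subseteq\mm^2$, it maps $N_I$ onto
\[
N_{I_i}\oplus\bigoplus_{x_l\notin U_i}I_i\,dx_l.
\]
This has two consequences. First, the value at the origin of any vector field preserving $I$ annihilates $U$. The fields $\partial_l$ with $x_l\notin U$ do preserve $I$, so $U$ is exactly the annihilator of all these values. Hence $U$ is $G$-stable. Second, let $B\in E_I$, and restrict it to the $i$th block. Its diagonal part lies in $E_{I_i}$. Its $dx_l$-component, for $x_l\notin U_i$, is a vector field preserving $I_i$, which therefore vanishes at the origin. So $B(0)$ preserves $U_i$ and has a single eigenvalue on it.

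The projections to the blocks belong to $E_I$. It follows that the $U_i$ are the maximal subspaces of $U$ on which every $B(0)$ acts with a single eigenvalue. As $G$ normalizes $E_I$, the claim follows. Then $G$ also permutes the ideals $I_i=I\cap\CC\{\bx^{(i)}\}$.

The stabilizer $G_i$ of $U_i$ has finite index in $G$, so it is reductive. By Lemmas~\ref{factor} and \ref{hyper}, it preserves a hyperplane $H_i\subseteq\int I_i$ outside of which all series have Jacobian ideal $I_i$. Moreover, some $\varepsilon$-homogeneous part $L_i$ of $\int I_i$ is not contained in $H_i$. The space $L_i$ is finite dimensional and $G_i$-stable. Choose a $G_i$-stable complement $\CC f_i$ of $L_i\cap H_i$ in $L_i$. Do this for one index in each $G$-orbit, and define the other lines $\CC f_j$ by translation. Then $f'=f_1+\dots+f_k$ has $\J_{f'}=I$, which gives (b) and (c). Lemma~\ref{euler} and Theorem~\ref{MY} give (a). A connected semisimple group fixes each line and has no nontrivial characters, whence the last assertion.
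\end{proof}

\section{Tori with larger quotients}\label{counter}

It remains to prove Theorem~\ref{main}.(b). As in the example of Gaffney and Hauser (see \cite[\S4]{GH85}), we perturb a series $g$ using a series $h\notin\tilde\J_g$ all of whose derivatives lie in $\tilde\J_g$.

Let $T\ne1$ and $r=\dim\CC^n\git T\ge2$. Denote by $\by=y_1,\dots,y_m$ the variables that occur in some invariant monomial, and by $\bz$ the others. The exponents of the invariant Laurent monomials in $\by$ form a saturated lattice $\Lambda\subseteq\ZZ^m$. It contains a vector with positive entries, and so it has rank $r$. Choose $\sigma\in\ZZ^m$ with positive entries such that
\[
\sigma\in\Lambda\ \text{ if }m<n,\qquad \sigma\notin\Lambda\ \text{ if }m=n.
\]
The second choice is possible since $T\ne1$.

Next choose $\alpha_0,\dots,\alpha_{r+1}\in\Lambda-\sigma$ with all entries at least $2$, any $r+1$ of which are affinely independent, such that
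\begin{equation}\label{far}
\alpha_k\not\le\alpha_j+\sigma+(1,\dots,1)\quad\text{for }j\ne k.
\end{equation}
To find them, note that $\Lambda$ contains a vector $v$ with entries of both signs, because $r\ge2$. Perturb $0,v,\dots,(r+1)v$ slightly into general position in $\Lambda\otimes\QQ$, and multiply by a large common denominator. Then add $-\sigma$ and a large positive vector from $\Lambda$.

Up to a scalar there is exactly one relation $\sum_j\ell_j=0$, $\sum_j\ell_j\alpha_j=0$, and all $\ell_j$ are nonzero. The points $\alpha_j+\sigma$ affinely span $\Lambda\otimes\QQ$. So there are $c_j\in\QQ$ with
\[
\sum_j\ell_jc_j=1,\qquad\sum_j\ell_jc_j(\alpha_j+\sigma)=0.
\]
Put
\[
g=\sum_j\by^{\alpha_j},\qquad h=\sum_jc_j\by^{\alpha_j+\sigma}.
\]
Then $h$ is invariant, and $g$ is a semi-invariant whose weight is zero exactly if $m<n$. For $p=\sum_\gamma p_\gamma\by^\gamma$, let $\Phi(p)=\sum_j\ell_j\,p_{\alpha_j+\sigma}$.

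\begin{lem}\label{const}
In $\CC\{\by\}$ we have $\J_h\subseteq\ideal\by\tilde\J_g$. Moreover, $\Phi(h)=1$, while $\Phi$ vanishes on $\tilde\J_g+\ideal\by h$.
\end{lem}

\begin{proof}
The polynomials $g$ and $y_i\partial_ig$ span the space of all $\sum_jb_j\by^{\alpha_j}$ with $\sum_j\ell_jb_j=0$. By the choice of the $c_j$, the derivative $\partial_ih$ is the product of such a polynomial with the non-constant monomial $\by^\sigma/y_i$. This proves the inclusion.

By \eqref{far}, the only monomial multiples of $g$, $\partial_ig$ and $h$ that can contain some $\by^{\alpha_j+\sigma}$ are $\by^\sigma g$, $\by^\sigma y_i\partial_ig$ and $h$. On these, $\Phi$ takes the values $\sum_j\ell_j=0$, $\sum_j\ell_j\alpha_{j,i}=0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.(b)]
Define
\[
f=\begin{cases}g+h\sum_lz_l^2&\text{if }m<n,\\ g+h&\text{if }m=n.\end{cases}
\]
In the second case $g\in\mm\J_g$, since $g$ has nonzero weight. Lemma~\ref{const} and Nakayama's Lemma give
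\[
\tilde\J_f=\tilde\J_g+\ideal\bz h\qquad\text{and}\qquad\tilde\J_f=\J_g+\ideal h,
\]
respectively. Both ideals are $T$-stable.

Suppose that $f$ is contact equivalent to a Thom--Sebastiani sum $f'$ of semi-invariants. As $y_1^2$ divides $f$, the singular locus has codimension one in $\CC^n$. The critical locus of a sum with at least two summands has codimension at least two. So $f'$ is a single semi-invariant. If its weight is nonzero, then $f'\in\mm\J_{f'}$ and hence $f\in\mm\J_f$.

\smallskip\noindent\emph{The case $m<n$.}
If $f\in\mm\J_f$, then setting $\bz=0$ gives $g=\xi(g)$ for a vector field $\xi$ vanishing at the origin. Let $a$ be the diagonal of its linear part. By \eqref{far}, comparing the coefficients of $\by^{\alpha_j}$ gives $\ideal{a,\alpha_j}=1$ for all $j$. This is impossible because $0$ is an affine combination of the $\alpha_j$.

So $f'$ is invariant, and therefore independent of $\bz$. Hence there is a vector field $\xi$ with $\xi(0)\ne0$ and $\xi(f)\in\ideal f$. By \eqref{far}, the coefficient of $\by^{\alpha_0}/y_i$ in this relation shows that $\xi(y_i)$ vanishes at the origin. The terms linear in $z_l$ show that $\xi(z_l)|_{\bz=0}\cdot h\in\tilde\J_g$. Applying $\Phi$, we see that $\xi(z_l)$ vanishes at the origin too. This is a contradiction.

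\smallskip\noindent\emph{The case $m=n$.}
Here $\Phi(f)=1$ and $\Phi(\mm\J_f)=0$, so $f'$ is invariant. Transport $\ft$ by the contact equivalence. This gives vector fields $\xi$ vanishing at the origin, with $\xi(f)\in\mm f$, whose linear parts $\xi_0$ form a space of dimension $\dim T=n-r$.

In the relation $\xi(f)\in\mm f$, consider the monomials of degree $|\alpha_j|$ that divide $\by^{\alpha_j+\sigma}$. By \eqref{far}, their total contribution is $\xi_0(\by^{\alpha_j})$. Thus $\xi_0(\by^{\alpha_j})=0$ for all $j$. Since all entries of $\alpha_j$ are positive, $\xi_0$ is diagonal, and its diagonal is orthogonal to every $\alpha_j$. The $\alpha_j$ span $(\Lambda\otimes\QQ)\oplus\QQ\sigma$, which has dimension $r+1$. So the $\xi_0$ form a space of dimension at most $n-r-1$, a contradiction.
\end{proof}

\begin{exa}\label{ex}
Let $T=\CC^*$ act on $\CC^3$ by scaling $z$ and fixing $x$ and $y$. Take $\sigma=(1,1)$ and
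\begin{align*}
g&=x^{12}y^2+x^8y^5+x^5y^8+x^2y^{12},\\
h&=25x^{13}y^3+8x^9y^6-8x^6y^9-25x^3y^{13}.
\end{align*}
The conditions above hold with $\ell=-\frac1{10}(3,-10,10,-3)$. So $f=g+z^2h$ has the $T$-stable extended Jacobian ideal $\ideal{g,\partial_xg,\partial_yg,zh}$, but it is not contact equivalent to a Thom--Sebastiani sum of $T$-semi-invariants. Here $\dim T=n-2$.
\end{exa}

\end{document}
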